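# Global Convergence of Sequential Convex Programming for Nonholonomic Optimal Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sequential Convex Programming (SCP) is usually started from an infeasible guess. Its guarantees, however, are conditional on the iterates becoming feasible or on some regularity of the constraints, and these conditions can fail even for controllable systems. We prove a guarantee whose hypotheses concern only the problem data. We consider control-affine systems with bracket-generating control fields, with no drift or with a drift satisfying one bracket condition. From every initial guess, an SCP scheme with a curvature test drives the constraint violation to zero at bounded cost and reaches any accuracy after polynomially many subproblems. All its accumulation points are feasible Pontryagin extremals. For systems of step two the drift is arbitrary, and for almost every target the whole sequence converges to a strict local minimizer. For higher steps the scheme uses virtual controls along Lie brackets, since the usual virtual controls can have infeasible local minimizers at every penalty weight. The key step is a bound on the multipliers at all second-order critical points, which remains valid near singular controls.

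## I. Introduction

Sequential Convex Programming solves a non-convex optimal control problem through a series of convex approximations. It is popular in robotics and aerospace largely because it can be started from a crude guess, such as a straight line that ignores the dynamics. Whether it then returns a trajectory that the system can follow is the first thing a user needs to know.

The available theory leaves this question open. Bonalli, Lew, and Pavone [1] prove that accumulation points of continuous-time SCP satisfy the Pontryagin Maximum Principle (PMP), assuming that all subproblems are feasible and that the limiting multiplier is nontrivial. Penalized schemes [2], [3], [4] reach stationary points of a penalized problem, which are informative only if they turn out to be feasible. The obstacle is the presence of *singular controls*, where the linearized dynamics are uncontrollable and multipliers can blow up. They cannot always be avoided by perturbing the target, because an endpoint map may have no regular value at all [5].

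The same obstacle appears when only feasibility is sought. Sussmann's continuation method is known to be well posed under the strong bracket-generating condition [6], [7], or under hypotheses on the controllability Gramian along the run [8]. Gradient descent converges from Brownian initial data for nilpotent systems of step two [9]. General driftless systems can be steered by inserting generic loops [10] or by dedicated constructions [11], [12]. These methods do not optimize a cost.

*Statement of contributions:* We show that a single descent method achieves both feasibility and stationarity, with no steering procedure and no assumption on singular controls.

1. We introduce a relaxation of the problem whose multipliers obey an explicit bound at every second-order critical point (Theorem III.1).
2. We deduce that SCP converges from every initial guess, with bounded cost and polynomial complexity (Theorem III.2). Obstacles can be included through a barrier in the cost, and manifold-type constraints are satisfied exactly.
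3. We show that the whole sequence converges to a strict local minimizer, unless the target is a critical value of the shooting map or the endpoint of a stable abnormal extremal. The switch to indirect shooting proposed in [1] then succeeds.
4. For control-affine systems without stable abnormal extremals, we obtain the same conclusion with no bracket hypothesis, unless the cost diverges (Theorem III.3).

Several ingredients are classical. Fictitious inputs along brackets go back to [11], their scaling to [13], and the moving target to [6]. Lemma III.2 is a quantitative form of the proof of the Goh condition [14], [15], a condition already used in [16] to bound multipliers of minimizers. Trust-region and negative-curvature steps are standard [17]. To our knowledge, the nested relaxation, the multiplier bound, and the resulting convergence theorem are new.

The results have limitations. The cost is quadratic in the control, and control bounds are covered only as in Remark II.1. Optimality is local, and for step three or more the limit may be abnormal. Subproblems are solved exactly in continuous time, and the complexity exponent is not optimized.

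*Organization:* Section II states the problem. Section III presents the algorithm and its analysis. Section IV treats manifold-type constraints and Section V indirect shooting. Section VI gives examples and counterexamples, and Section VII concludes.

## II. Problem Formulation

Let $\Omega\subseteq\mathbb R^n$ be open. We study the Optimal Control Problem (OCP)

$$
\begin{cases}
\displaystyle\min_{u}\ J(u)=\int_0^{t_f}\Big(\tfrac12|u|^2+L(t,x)\Big)\,dt\\[2mm]
\displaystyle\dot x=f_0(t,x)+\sum_{i=1}^m u^if_i(x),\qquad x(t)\in\Omega\\[2mm]
x(0)=x^0,\qquad x(t_f)=x_f ,
\end{cases}
$$

where the data are smooth on $[0,t_f]\times\Omega$ and $L\ge0$. Let $\mathcal U\subseteq L^2([0,t_f];\mathbb R^m)$ be the open set of controls whose trajectory exists in $\Omega$ on $[0,t_f]$. The endpoint map is $E(u)=x(t_f)$. We write $\|\cdot\|$ for $L^2$ norms, and for the Euclidean norm when both kinds appear in one formula. We assume throughout:

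- **$(A_1)$** For every $c$, the trajectories with $J(u)\le c$ lie in a compact subset of $\Omega$.

This holds if $\Omega=\mathbb R^n$ and the fields grow at most linearly. It also holds for such fields in the presence of obstacles if $\operatorname{dist}(x,\partial\Omega)^{-2}\le C(1+L)$, since $\log\operatorname{dist}(x(t),\partial\Omega)$ then has variation bounded in terms of $J$.

We use two standard consequences of $(A_1)$, Grönwall's inequality, and the Arzelà–Ascoli theorem. First, $J$ and $E$ are smooth, and their derivatives of each order are bounded on a uniform neighborhood of each sublevel set of $J$. Second, if $u_k\rightharpoonup u$ with bounded cost, then $u\in\mathcal U$ and the trajectories converge uniformly. So do their first and second variations in strongly convergent directions, and the adjoint vectors with convergent final data.

An *initial guess* is any control $\bar u\in\mathcal U$ together with any Lipschitz path $\gamma:[0,1]\to\Omega$ from $E(\bar u)$ to $x_f$. The path need not respect the dynamics. Without drift one may take $\bar u=0$ and any collision-free path from $x^0$ to $x_f$.

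For a word $I=(i_1,\dots,i_j)$ in $\{1,\dots,m\}$, put $|I|=j$ and $f_I=[f_{i_1},[f_{i_2},\dots,f_{i_j}]]$, where $[X,Y]=DY\,X-DX\,Y$. We require, on some open neighborhood $O$ of $\gamma$:

- **$(A_2)$** For some $r\ge2$, the fields $f_I$ with $|I|\le r$ span $\mathbb R^n$ at every point.
- **$(A_3)$** For $i=1,\dots,m$, the bracket $[f_0,f_i]$ is a combination of the $f_I$ with $|I|\le2$, with coefficients smooth in $(t,x)$.

Assumption $(A_2)$ is Hörmander's condition, and $r$ is the *step*. Assumption $(A_3)$ is automatic when $f_0=0$ or $r=2$.

**Remark II.1.** Suppose $f_0=0$, and consider minimizing $\int_0^Tc(x)\,dt$ with $c>0$ smooth, $|u|\le1$, and $T$ free. This is the length minimization problem for the fields $f_i/c$. It therefore reduces to OCP for those fields, with $L=0$, by a change of time. In particular, minimum-time problems with ball-bounded controls are covered.

## III. Sequential Convex Programming without Manifold-Type Constraints

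### A. Design of the Convex Subproblems

Choose $\delta>0$ so that the closed $2\delta$-neighborhood $K$ of $\gamma$ lies in $O$. Let $B\ge1$ bound $|f_0|+\sum_{|I|\le r}|f_I|$ on $[0,t_f]\times K$. Set $\rho_0=\min\{1,\delta/(rB)\}$ and fix any $\epsilon_0\in(0,\rho_0]$. For a tolerance $\epsilon\in(0,\epsilon_0]$, define the moving target and its speed parameter by

$$
y_\epsilon=\gamma\big(1-(\epsilon/\epsilon_0)^r\big),\qquad \lambda=\epsilon_0^{-r}\operatorname{Lip}(\gamma).
$$

We extend the trajectory by $r-2$ *virtual arcs* $\xi^2,\dots,\xi^{r-1}$, each defined on $[0,1]$. The first starts at $E(u)$, and each later one starts where the previous one ends. Arc $j$ may use the brackets of length at most $j$:

$$
\dot\xi^j=\sum_{|I|\le j}v^j_I(t)\,\epsilon^{|I|}f_I(\xi^j),\qquad v^j\in L^2 .
$$

Let $\xi_f$ be the end of the last arc. When $r=2$ there are no virtual arcs and $\xi_f=E(u)$. The unknown is $w=(u,v^2,\dots,v^{r-1})$, and the scaled terminal error is $v^r=\epsilon^{-r}(\xi_f-y_\epsilon)$. The merit function is

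$$
F_\epsilon(w)=J(u)+\epsilon\sum_{j=2}^r\beta(v^j),\qquad \beta(v)=\frac1{2(1-\|v\|^2)} .
$$

We set $F_\epsilon=+\infty$ if some $\|v^j\|\ge1$ or some arc leaves $\Omega$.

Suppose $F_\epsilon(w)<\infty$. Following the virtual arcs backward from $\xi_f$ shows that they stay within distance $rB\epsilon\le\delta$ of $y_\epsilon$. In particular,

$$
|E(u)-x_f|\le(rB+\lambda)\,\epsilon. \tag{1}
$$

So feasibility follows if $\epsilon$ can be driven to zero. The danger is that the iterates jam against the barriers first. We measure this by the *margins* and *weights*

$$
s_j=1-\|v^j\|^2,\qquad s=\min_{2\le j\le r}s_j,\qquad \mu_j=\epsilon/s_j^2 .
$$

The Linearized Optimal Control Problem LOCP$^\Delta_\epsilon(w)$ with trust-region radius $\Delta$ is

$$
\min_{\|\delta w\|\le\Delta}\ \int_0^{t_f}\Big(\tfrac12|u+\delta u|^2+L(t,x)+\partial_xL(t,x)\,\delta x\Big)dt+\epsilon\sum_{j=2}^{r-1}\beta(v^j+\delta v^j)+\epsilon\,\beta(v^r+\epsilon^{-r}\delta\xi_f).
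$$

Here $\delta x$ and $\delta\xi_f$ are given by the dynamics linearized at $w$, with $\delta x(0)=0$. The problem is convex and lower semicontinuous, and $\delta w=0$ is admissible, so it always has a solution.

### B. Algorithmic Framework

We call $w$ **$\epsilon$-critical** if

$$
F_\epsilon(w)<\infty,\qquad\|\nabla F_\epsilon(w)\|\le\epsilon,\qquad \nabla^2F_\epsilon(w)\succeq-\epsilon\,\mathrm{Id}.
$$

Checking the last condition, or finding a direction that violates it, is a linear-quadratic eigenvalue problem. We call it the *curvature test*.

> **Algorithm 1.** Start from $w=(\bar u,0,\dots,0)$. For stages $k=0,1,2,\dots$, with $\epsilon=\epsilon_k$:
>
> 1. While $w$ is not $\epsilon$-critical, try $\Delta=\epsilon,\epsilon/2,\epsilon/4,\dots$ as follows.
>    - If $\|\nabla F_\epsilon(w)\|>\epsilon$, let $\delta w$ solve LOCP$^\Delta_\epsilon(w)$.
>    - Otherwise let $\delta w=\Delta d$, where $\|d\|=1$, $\nabla^2F_\epsilon(w)(d,d)<-\epsilon$, and $\langle\nabla F_\epsilon(w),d\rangle\le0$.
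>    - Replace $w$ by $w+\delta w$ at the first $\Delta$ with $F_\epsilon(w+\delta w)\le F_\epsilon(w)-\epsilon\Delta^2/4$.
> 2. Output $w_k=w$, with control $u_k$.
> 3. Set $\epsilon_{k+1}=\epsilon_k\big(1+\frac{s}{8(1+\lambda)}\big)^{-1/r}$, and multiply each $v^j_I$ by $(\epsilon_k/\epsilon_{k+1})^{|I|}$.

The starting point has $F_{\epsilon_0}=J(\bar u)+(r-1)\epsilon_0/2$. Step 3 leaves all arcs unchanged. The next lemma uses neither $(A_2)$ nor $(A_3)$, and is proved in the Appendix.

**Lemma III.1 (Well-posedness).** *Suppose a stage starts with $F_\epsilon\le c$. Then each accepted step takes $O(1+\log(1/\epsilon))$ trials and decreases $F_\epsilon$ by at least $\epsilon^{6r+9}/C$, with constants depending only on $c$, $K$, and the data. In particular, the stage terminates. Step 3 increases the merit function by at most $r\epsilon_k/s$, and*

$$
\frac{s\,\epsilon_k}{16r(1+\lambda)}\le\epsilon_k-\epsilon_{k+1}\le\frac{\epsilon_k}2. \tag{2}
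$$

### C. Convergence Analysis

We first recall the extremals of the PMP [15]. Let $H=\langle p,f_0+\sum_iu^if_i\rangle+p^0(\frac12|u|^2+L)$. For a solution $p$ of the adjoint equation $\dot p=-\partial_xH$, put $h=(\langle p,f_i(x)\rangle)_{i=1}^m$.

- The pair $(u,p)$ is a *normal extremal* if $p^0=-1$ and $u=h$.
- It is an *abnormal extremal* if $p^0=0$, $p\ne0$, and $h\equiv0$.
- We call an abnormal extremal *stable* if two further conditions hold. It satisfies the Goh condition $\langle p,[f_i,f_j]\rangle\equiv0$ for $1\le i,j\le m$, and the quadratic form $\langle p(t_f),E''(u)\rangle$ is not positive definite on any $(n+1)$-dimensional subspace of $\ker E'(u)$.

The *shooting map* $\operatorname{Exp}$ sends $p(0)$ to the endpoint of the corresponding normal extremal. It is smooth on an open subset of $\mathbb R^n$. By Sard's theorem, almost every point is a regular value of $\operatorname{Exp}$.

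Each $w$ with $F_\epsilon(w)<\infty$ has its own adjoint vector $p$. It equals $q_f=-\mu_r\epsilon^{-r}v^r$ at $\xi_f$, and it is propagated backward by the adjoint equations of the virtual arcs and then of the real trajectory, with $p^0=-1$. On arc $j$, put $h^j=(\epsilon^{|I|}\langle p,f_I\rangle)_{|I|\le j}$. Then

$$
\nabla_uF_\epsilon=u-h=\nabla J(u)-E'(u)^*p(t_f),\qquad \nabla_{v^j}F_\epsilon=\mu_jv^j-h^j. \tag{3}
$$

We denote by $p_k$ the adjoint vector of $w_k$ on $[0,t_f]$, and by $h_k$ the corresponding $h$.

The first theorem says that a nearly stationary point that is too close to a barrier must have a direction of negative curvature.

**Theorem III.1 (No jamming).** *Assume $(A_2)$ and $(A_3)$, and let $\alpha=4r/(4r+1)$. There is a constant $C$, depending only on $t_f$, $\rho_0$, and the data on $K$, such that every $\epsilon$-critical point satisfies*

$$
s^{-2}\le C\,(1+J(u))\,\epsilon^{-\alpha}. \tag{4}
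$$

The right side of (4) is linear in $J$ and integrable in $\epsilon$. These two facts yield the main result.

**Theorem III.2 (Global convergence of SCP).** *Assume $(A_1)$–$(A_3)$. For every initial guess, Algorithm 1 has the following properties.*

1. *The costs of all iterates are bounded and $\epsilon_k\to0$. For $\eta\in(0,\epsilon_0)$, after $O(\eta^{-6r-10})$ convex subproblems and curvature tests, it outputs a control $u_k$ with*
$$
|E(u_k)-x_f|\le(rB+\lambda)\eta,\qquad\|u_k-h_k\|\le\eta,
$$
$$
J''(u_k)-\langle p_k(t_f),E''(u_k)\rangle\succeq-\eta\,\mathrm{Id}\quad\text{on }\ker E'(u_k).
$$
2. *The sequence $(u_k)$ has weak accumulation points. Each of them is feasible for OCP and is the control of a normal extremal or of a stable abnormal extremal.*
3. *Suppose $x_f$ is a regular value of $\operatorname{Exp}$ and no stable abnormal extremal ends at $x_f$. Then the whole sequence converges to a strict local minimizer $u^*$ of OCP in $L^2$. It has a normal adjoint vector $p^*$, and for some $C>0$ and $\vartheta<1$,*
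$$
\|u_k-u^*\|+\sup_t|p_k(t)-p^*(t)|\le C\vartheta^k .
$$

If brackets of length at most two span $\mathbb R^n$ at $x_f$, the Goh condition forces $p(t_f)=0$, so no stable abnormal extremal ends there. Hence **for every system of step two, with any drift, and for almost every target, SCP converges from every initial guess to a strict local minimizer.** The exceptional set of targets does not depend on the guess.

Without bracket conditions the target may be unreachable, and the conclusion takes the form of an alternative.

**Theorem III.3 (General control-affine systems).** *Assume only $(A_1)$, and run Algorithm 1 with $r=2$ and any $\epsilon_0\le1$. Suppose there is no stable abnormal extremal from $x^0$, and $x_f$ is a regular value of $\operatorname{Exp}$. Then either $J(u_k)\to\infty$, or the conclusion of Theorem III.2, item 3, holds.*

For context, generic systems with at least three inputs have no nontrivial Goh trajectories with bounded controls [18].

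### D. Proof of the Convergence Results

We adjoin the running cost as a state, $\dot z=L(t,x)$, with $\dot z=0$ on virtual arcs. In $\mathbb R^{n+1}$ we write $\hat f_0=(f_0,L)$, $\hat f_I=(f_I,0)$, and $\hat p=(p,-1)$. The value of $C$ may change from line to line.

#### 1) Oscillating Variations

Let $\hat x$ be an integral curve of a time-dependent field $V_t$ on a compact interval $W$ of length $\tau$, and let $\dot{\hat p}=-DV_t^\top\hat p$. Let $X_1,\dots,X_D$ be smooth fields such that, near the curve,

$$
[X_i,X_j]=\sum_lb_{ijl}X_l,\qquad[V_t,X_i]=\sum_lc_{il}(t,\cdot)X_l .
$$

Suppose that, along the curve,

$$
|X_i|+|b_{ijl}|\le C_0,\qquad |c_{il}|+|\nabla c_{il}|+|DV_t|\le\kappa(t),\qquad\omega:=\int_W\kappa\,dt\le C_0 .
$$

Put $g=(\langle\hat p,X_i(\hat x)\rangle)_{i=1}^D$. For $\phi\in L^2(W;\mathbb R^2)$, let $\Theta(\phi)$ be the endpoint of the integral curve of $V_t+\phi^1X_1+\phi^2X_2$ with the same initial point.

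**Lemma III.2 (Quantitative Goh condition).** *There is $C=C(C_0,D,n)$ such that, for all $t,t'\in W$:*

*(a) $|g(t)|\le C|g(t')|$ and $|g(t)-g(t')|\le C\omega|g(t')|$.*

*(b) Let $\nu\ge0$. If $\langle\hat p(\max W),\Theta''(0)(\phi,\phi)\rangle\le\nu\|\phi\|^2$ on a subspace of codimension at most one in $\ker\Theta'(0)$, then*

$$
\big|\langle\hat p(t),[X_1,X_2](\hat x(t))\rangle\big|\le C\Big(\frac\nu\tau+\omega|g(t')|\Big).
$$

*Proof.* Since $\dot g_i=\sum_lc_{il}g_l$, Grönwall's inequality gives (a).

For (b), take $W=[0,\tau]$ and put $G=\max_W|g|$. Let $P_t$ be the flow of $V_t$ from time $0$. Set $Y_i(t)=P_t^*X_i$ and $Y(t)=\phi^1(t)Y_1(t)+\phi^2(t)Y_2(t)$. The curve driven by $\sigma\phi$ is $P_t(\zeta(t))$, where $\dot\zeta=\sigma Y(t)(\zeta)$. With all fields evaluated at $\hat x(0)$,

$$
\zeta(\tau)=\hat x(0)+\sigma\int_WY(t)\,dt+\sigma^2\iint_{t<t'}DY(t')Y(t)\,dt\,dt'+o(\sigma^2).
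$$

If $\Theta'(0)\phi=0$, the first integral vanishes, and so does the integral of $DY(t')Y(t)$ over all of $W^2$. Therefore

$$
\langle\hat p(\tau),\Theta''(0)(\phi,\phi)\rangle=\iint_{t<t'}\sum_{i,j=1}^2\Gamma_{ij}(t,t')\,\phi^i(t)\phi^j(t')\,dt\,dt', \tag{5}
$$

where $\Gamma_{ij}(t,t')=\langle\hat p(0),[Y_i(t),Y_j(t')]\rangle$ for $1\le i,j\le D$.

On the diagonal, $\Gamma_{ij}(t,t)=\langle\hat p(t),[X_i,X_j]\rangle$, which is at most $CG$ in absolute value. From $\partial_tY_i=\sum_l(c_{il}\circ P_t)Y_l$ and the Leibniz rule,

$$
\partial_t\Gamma_{ij}(t,t')=\sum_l\Big(c_{il}\,\Gamma_{lj}(t,t')-\big\langle\nabla c_{il},DP_tDP_{t'}^{-1}X_j(\hat x(t'))\big\rangle\,g_l(t)\Big).
$$

Both $DP_t$ and its inverse are bounded, so Grönwall's inequality gives $|\Gamma|\le CG$ and $|\partial_t\Gamma|\le C\kappa(t)G$. The same holds in $t'$, because $\Gamma_{ij}(t,t')=-\Gamma_{ji}(t',t)$. Thus $\Gamma$ oscillates by at most $C\omega G$ on $W^2$.

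Fix $t_1\in W$ and put $\chi=\Gamma_{12}(t_1,t_1)$. Since $\|\phi\|_{L^1}^2\le\tau\|\phi\|^2$, the right side of (5) is at least

$$
\chi\,\mathcal A(\phi)-C\omega G\tau\|\phi\|^2,\qquad \mathcal A(\phi)=\iint_{t<t'}\big(\phi^1(t)\phi^2(t')-\phi^2(t)\phi^1(t')\big)\,dt\,dt'.
$$

Consider the functions

$$
\phi(t)=\sum_{l=1}^{n+3}a_l\Big(\cos\frac{2\pi lt}\tau,\ \pm\sin\frac{2\pi lt}\tau\Big),
$$

where the sign is that of $\chi$. They satisfy $\|\phi\|^2=\tau\sum a_l^2$ and

$$
\chi\,\mathcal A(\phi)=|\chi|\sum_l\frac{a_l^2\tau^2}{2\pi l}\ge\frac{|\chi|\,\tau}{2\pi(n+3)}\|\phi\|^2 .
$$

The subspace in the hypothesis has codimension at most $n+2$ in $L^2$, so it contains a nonzero function of this form. Hence $|\chi|\le C(\nu/\tau+\omega G)$, and (a) finishes the proof. ∎

We now check the hypothesis of (b) at an $\epsilon$-critical point. Vary two control components on an interval $W$ of one arc, with $\Theta'(0)\phi=0$. The first variation of $(x,z)$ then vanishes after $W$. The second variation is transported by the linearized flow, so its pairing with $\hat p$ stays constant.

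On virtual arc $j$, take in addition $\phi\perp v^j$. The Hessian of $F_\epsilon$ in this direction is $\mu_j\|\phi\|^2-\langle\hat p,\Theta''(0)(\phi,\phi)\rangle$. On the real trajectory, with $\delta u=\rho\phi$, it is $\rho^2\|\phi\|^2-\langle\hat p,\Theta''(0)(\phi,\phi)\rangle$. Since $\epsilon\le\min\{1,\mu_j\}$, the hypothesis holds with

$$
\nu=2\mu_j\ \text{ on arc }j,\qquad\nu=2\rho^2\ \text{ on the real trajectory, for the fields }\rho\hat f_i. \tag{6}
$$

#### 2) Bound on the Multipliers: Proof of Theorem III.1

Let $\mathcal D^j$ be the module generated on $O$ by the $f_I$ with $|I|\le j$. The Jacobi identity gives $[\mathcal D^i,\mathcal D^j]\subseteq\mathcal D^{i+j}$. By $(A_2)$, $\mathcal D^r$ contains every smooth field. By $(A_3)$ and induction, $[f_0,\mathcal D^j]\subseteq\mathcal D^{j+1}$.

For $\rho\in(0,1]$, consider the family

$$
X^\rho_I=\rho^{|I|}\hat f_I\quad(|I|\le r),\qquad X^\rho_\emptyset=\rho^2\partial_z .
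$$

By the inclusions above, the brackets of these fields with each other and with $\rho\hat f_0$ are combinations of the same fields. The coefficients are bounded in $C^1(K)$ uniformly in $\rho$. The $z$-component of $[\rho\hat f_0,X_I^\rho]$ contributes the term $-\rho^{|I|-1}\langle\nabla L,f_I\rangle X^\rho_\emptyset$.

Thus Lemma III.2 applies inside $K$ in two ways. On the real trajectory, $\kappa=C(1+|u|)/\rho$. On virtual arc $j$, $\rho=\epsilon$ and $\kappa=C|v^j|$. Let $N_\rho$ denote $|g|$ for this family, and set

$$
N=\epsilon+N_\epsilon(t_f),\qquad a=N/\epsilon\ge1 .
$$

*Step 1: reduction to a bound on $a$.* Since $\|v^j\|<1$, Lemma III.2(a) shows that $N_\epsilon$ is comparable to $N_\epsilon(t_f)$ on all virtual arcs. We claim that

$$
\mu_j\le CN,\qquad j=2,\dots,r. \tag{7}
$$

If $\|v^j\|\le\frac12$, then $\mu_j\le2\epsilon$. Otherwise, for $j<r$, (3) gives $\mu_j/2\le\|h^j\|+\epsilon\le CN$. For $j=r$, $(A_2)$ gives $\mu_r/2\le\epsilon^r|q_f|\le CN$.

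By (7), $s^{-2}\le Ca$. It suffices to bound $a$, and we may assume that $a$ exceeds a large constant.

*Step 2: the real speed is nearly constant before $t_f$.* Define

$$
b=\max\{|h(t_f)|,\ a^{7/8}\}\le a,\qquad A=\min\{a^{1/(4r)},\ \rho_0/\epsilon\}\ge1,\qquad\rho=A\epsilon,\qquad\tau=\frac\rho{4b}.
$$

For large $a$ we have $\tau\le t_f$. Let $t_*$ be the smallest $t\in[t_f-\tau,t_f]$ with $\int_t^{t_f}(1+|u|)\le\rho$. On $[t_*,t_f]$ the trajectory stays in $K$, and Lemma III.2(a) gives $N_\rho\le CN_\rho(t_f)\le CA^rN$.

We have

$$
\dot h_i=\langle\hat p,[\hat f_0,\hat f_i]\rangle+\sum_ju^j\langle p,[f_j,f_i]\rangle .
$$

Write $u=h+(u-h)$. The matrix $\langle p,[f_j,f_i]\rangle$ is skew, so the first term does not change $|h|$. Hence

$$
\Big|\frac d{dt}|h|\Big|\le C(1+|u-h|)\,\rho^{-2}N_\rho\le C(1+|u-h|)\,\frac{A^{r-2}a}\epsilon .
$$

Since $\|u-h\|\le\epsilon$ and $A\le b$, the integral of $1+|u-h|$ over $[t_*,t_f]$ is at most $\tau+\epsilon\sqrt\tau\le2\epsilon\sqrt{A/b}$. So on this interval, for large $a$,

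$$
\big||h(t)|-|h(t_f)|\big|\le CA^{r-3/2}\,a\,b^{-1/2}\le Ca^{13/16}\le b/2. \tag{8}
$$

It follows that

$$
\int_t^{t_f}(1+|u|)\le\tfrac52b\,(t_f-t)+\epsilon\sqrt{t_f-t}. \tag{9}
$$

The right side is at most $\frac58\rho+\rho/(2\sqrt b)<\rho$. Therefore $t_*=t_f-\tau$, and (8) and (9) hold on all of $[t_f-\tau,t_f]$.

*Step 3: each arc controls one more layer of brackets.* Regard the real trajectory as arc 1, with weight $\mu_1=\epsilon b\in[\epsilon,N]$. For $1\le j\le r-1$, let $S_{j+1}$ be the norm of $(\epsilon^{|I|}\langle p,f_I\rangle)_{|I|\le j+1}$ at the end of arc $j$. We claim that for every $\theta\in(0,1]$,

$$
S_{j+1}\le C\big(\mu_j/\theta+\sqrt\theta\,N\big). \tag{10}
$$

For $j=1$, apply Lemma III.2(b) to the family at scale $\epsilon$, on the final interval of length $\theta\epsilon/(4b)\le\tau$. By (9), $\omega\le C\sqrt\theta$, and by (6), $\nu=2\epsilon^2$. This bounds the components with $|I|=2$. Those with $|I|=1$ have norm $\epsilon|h(t_f)|\le\mu_1$.

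For $j\ge2$, use the interval $[1-\theta,1]$. Here $\omega\le C\sqrt\theta$ by the Cauchy–Schwarz inequality, and $\nu=2\mu_j$. The pairs $(X^\epsilon_i,X^\epsilon_I)$ with $|I|\le j$ give all components of lengths $2,\dots,j+1$. For length one, (3) gives $\|h^j\|\le2\mu_j$. So $|h^j|\le2\mu_j/\sqrt\theta$ somewhere in the interval, and Lemma III.2(a) carries this bound to its end with error $C\sqrt\theta N$. This proves (10).

Choosing $\theta=\min\{1,(\mu_j/N)^{2/3}\}$ and using (7), we get

$$
S_{j+1}\le C\mu_j^{1/3}N^{2/3},\qquad 1\le j\le r-1. \tag{11}
$$

*Step 4: the weights are all comparable to $N$.* Let $2\le j\le r-1$. On arc $j$ we have $\dot h^j=\mathcal Bv^j$, where the matrix $\mathcal B$ is skew and $|\mathcal B|\le CN$. By (3), $\|v^j-h^j/\mu_j\|\le\epsilon/\mu_j$. As in Step 2, this gives

$$
\sup|h^j|\le S_j+CN\epsilon/\mu_j .
$$

Either $\mu_j\le2\epsilon$, or $\|v^j\|>\frac12$ and then $\mu_j/2\le S_j+CN\epsilon/\mu_j+\epsilon$. In both cases $\mu_j\le C(S_j+\sqrt{\epsilon N})$. Combining this with (11) and $\epsilon\le\min\{\mu_{j-1},N\}$,

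$$
\mu_j\le C\mu_{j-1}^{1/3}N^{2/3},\qquad2\le j\le r-1. \tag{12}
$$

At $\xi_f$, Step 1 and (11) give $N\le C(S_r+\epsilon)\le C\mu_{r-1}^{1/3}N^{2/3}$, that is, $N\le C\mu_{r-1}$. Descending through (12), we reach $N\le C\mu_1$. In other words, $a\le Cb$.

*Step 5: conclusion.* For large $a$, the inequality $a\le Cb$ excludes $b=a^{7/8}$. So $b=|h(t_f)|$, and (8) gives $|h|\ge b/2$ on an interval of length $\tau$. Hence

$$
\sqrt{2J(u)}+1\ge\|h\|\ge\tfrac14\sqrt{\rho b},\qquad\text{so}\qquad\rho a\le C(1+J(u)).
$$

If $\rho=\rho_0$, then $a\le C(1+J(u))$. Otherwise $\epsilon a^{1+1/(4r)}\le C(1+J(u))$. Both cases imply (4). ∎

#### 3) Feasibility and Complexity: Theorem III.2, Item 1

Let $F_k=F_{\epsilon_k}(w_k)$. By Lemma III.1 and (4), the increase of the merit function in Step 3 of the algorithm is at most

$$
\frac{r\epsilon_k}s\le16r^2(1+\lambda)\,s^{-2}(\epsilon_k-\epsilon_{k+1})\le C(1+F_k)\int_{\epsilon_{k+1}}^{\epsilon_k}t^{-\alpha}\,dt .
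$$

All other steps decrease it. Since $\alpha<1$, every iterate satisfies

$$
1+F\le\big(1+J(\bar u)+r\epsilon_0\big)\exp\big(C\epsilon_0^{1-\alpha}\big), \tag{13}
$$

where $C$ depends only on $r$, $\lambda$, and the constant in (4). The sum of all increases is therefore finite, and so is the sum of all decreases.

Now (4) gives $s\ge\sqrt{\epsilon_k}/C$, and (2) gives $\epsilon_k-\epsilon_{k+1}\ge\epsilon_k^{3/2}/C$. Thus $\epsilon_k\to0$. The first $k$ with $\epsilon_k\le\eta$ is $O(\eta^{-3/2})$, and it satisfies $\epsilon_k\ge\eta/2$.

By Lemma III.1, the stages up to this one contain $O(\eta^{-6r-9})$ accepted steps, each with $O(1+\log(1/\eta))$ trials. The three stated inequalities follow from (1), (3), and $\epsilon_k$-criticality. For the third, note that $\nabla_u^2F_\epsilon=J''-\langle p(t_f),E''\rangle$ on $\ker E'(u)$. ∎

#### 4) Convergence of Extremals: Theorem III.2, Item 2

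The costs are bounded, so weak accumulation points exist. Let $u_k\rightharpoonup u^*$ along a subsequence. By (1), $E(u^*)=x_f$. After a further extraction, one of two cases occurs.

Suppose $p_k(t_f)$ converges. Then $p_k\to p^*$ and $h_k\to h^*$ uniformly. Since $\|u_k-h_k\|\le\epsilon_k$, we get $u_k\to u^*=h^*$ strongly. So $(u^*,p^*)$ is a normal extremal.

Suppose instead that $R_k=|p_k(t_f)|\to\infty$ and $p_k(t_f)/R_k$ converges. Then $p_k/R_k$ converges uniformly to a nonzero solution $p^*$ of the adjoint equation with $p^0=0$. Since $\|h_k\|$ is bounded, $h^*\equiv0$.

To obtain the Goh condition, apply Lemma III.2 to the family formed by $\hat f_1,\dots,\hat f_m$ and the coordinate fields, on any interval of length $\tau$. By $(A_1)$ and the cost bound, $\omega\le C\sqrt\tau$. By (6), $\nu=2$. Hence

$$
|\langle p_k,[f_i,f_j]\rangle|\le C\big(1/\tau+\sqrt\tau\,(1+R_k)\big).
$$

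Divide by $R_k$, let $k\to\infty$, and then let $\tau\to0$. The Goh condition follows.

Finally, any $(n+1)$-dimensional subspace of $L^2$ contains unit vectors $\phi_k\in\ker E'(u_k)$. By criticality,

$$
\langle p_k(t_f),E''(u_k)(\phi_k,\phi_k)\rangle\le J''(u_k)(\phi_k,\phi_k)+1\le C.
$$

A limit point $\phi$ of $(\phi_k)$ is a unit vector of that subspace with $\langle p^*(t_f),E''(u^*)(\phi,\phi)\rangle\le0$. So the abnormal extremal is stable. ∎

#### 5) Convergence to a Local Minimizer: Theorem III.2, Item 3

The second case above is now excluded. So a subsequence converges strongly to a normal extremal $(u^*,p^*)$, and $\operatorname{Exp}'(p^*(0))$ is invertible. Put $\pi^*=p^*(t_f)$.

*Nondegeneracy.* Let $\mathcal G(u,\pi)=(\nabla J(u)-E'(u)^*\pi,\ E(u))$. Suppose $(\phi,\delta\pi)\in\ker\mathcal G'(u^*,\pi^*)$, and let $(\delta x,\delta p)$ be the induced variations of the state and the adjoint vector. Then $\phi=\delta h$, so $(\delta x,\delta p)$ solves the linearized normal Hamiltonian system with $\delta x(0)=\delta x(t_f)=0$. This forces $\delta p(0)=0$, and hence $(\phi,\delta\pi)=0$.

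The operator $\mathcal G'$ is the identity plus a compact operator, because $\delta h$ depends on $\phi$ only through $(\delta x,\delta p)$. It is therefore invertible. In particular, $E'(u^*)$ is onto.

*Growth.* Since $E'(u^*)$ is onto, every vector of $\ker E'(u^*)$ is a limit of vectors of $\ker E'(u_k)$ along the subsequence. So $Q=J''(u^*)-\langle\pi^*,E''(u^*)\rangle$ is nonnegative on $\ker E'(u^*)$. It is nondegenerate there because $\mathcal G'$ is injective. Being the identity plus a compact operator, it is coercive there.

For large $c$, the function $J-\langle\pi^*,E-x_f\rangle+c|E-x_f|^2$ therefore has zero gradient and coercive Hessian at $u^*$. On some ball $\mathcal V$ of radius $\varrho$ around $u^*$, we obtain

$$
\|u-u^*\|^2/C\le J(u)-J(u^*)+C|E(u)-x_f|. \tag{14}
$$

Thus $u^*$ is a strict local minimizer of OCP.

*Trapping.* Shrink $\mathcal V$ so that $E'$ is uniformly onto on it. If $u_k\in\mathcal V$, then (3) gives $|p_k(t_f)|\le C$. The adjoint vector is then bounded on the virtual arcs as well. By (3) and the definition of $q_f$, we have $\mu_j\|v^j\|\le C\epsilon_k$ for all $j$. This reads $\|v^j\|\le Cs_j^2$, so

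$$
s\ge1/C. \tag{15}
$$

For such $k$ we have $F_k\le J(u_k)+C\epsilon_k$. By Lemma III.1, Step 3 of the algorithm increases the merit function by at most $C\epsilon_k$, and $\epsilon_{k+1}\le\vartheta\epsilon_k$ for a fixed $\vartheta<1$.

Take a late index $k_0$ in the subsequence. As long as the later iterates stay in $\mathcal V$, summing the geometric series shows that they satisfy $J\le J(u_{k_0})+C\epsilon_{k_0}$. By (1) and (14), they also satisfy

$$
\|u-u^*\|^2\le C\big(|J(u_{k_0})-J(u^*)|+\epsilon_{k_0}\big). \tag{16}
$$

For large $k_0$, the right side is below $\varrho^2/4$, and every step has length at most $\epsilon_{k_0}<\varrho/2$. So the iterates never leave $\mathcal V$. Letting $k_0\to\infty$ in (16) proves that the whole sequence converges to $u^*$.

By (3) and surjectivity, $p_k(t_f)\to\pi^*$. Moreover, $\mathcal G(u_k,p_k(t_f))=(0,x_f)+O(\epsilon_k)$. The inverse function theorem gives $\|u_k-u^*\|+|p_k(t_f)-\pi^*|\le C\epsilon_k\le C\vartheta^k$. Grönwall's inequality extends this bound to $p_k$ on $[0,t_f]$. ∎

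#### 6) Proof of Theorem III.3

Suppose $J(u_k)$ is bounded along a subsequence. The abnormal case of part 4 used neither $(A_2)$, $(A_3)$, nor $\epsilon_k\to0$. It shows that $p_k(t_f)$ is bounded along this subsequence.

Then (15) holds along the subsequence, and (2) forces the decreasing sequence $(\epsilon_k)$ to tend to zero. With no virtual arcs, (1) follows directly from $|v^2|<1$. The normal case of part 4 and all of part 5 now apply without change. ∎

## IV. Sequential Convex Programming with Manifold-Type Constraints

Let $M$ be a smooth $d$-dimensional submanifold, closed in $\Omega$, that contains $x^0$ and $\gamma$. Add the constraint $x(t)\in M$ to OCP. As in [1], assume that $f_0,\dots,f_m$ are tangent to $M$. We require $(A_2)$ and $(A_3)$ only on $M\cap O$, with $T_xM$ in place of $\mathbb R^n$. Extremals and the shooting map are now those of the restricted system, with adjoint vectors in $T^*M$.

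**Theorem IV.1.** *For $\delta$ sufficiently small, Algorithm 1, run unchanged in $\mathbb R^n$, produces trajectories that lie on $M$. Theorems III.1 and III.2 hold with each $p_k$ replaced by its restriction to $TM$.*

*Proof.* All arcs are integral curves of tangent fields, so they lie on $M$. Their flows preserve $TM$, so the restriction of $p$ solves the adjoint equation of the restricted system. Lemma III.1 is unaffected.

Choose $\delta$ so that each ball of radius $2\delta$ centered on $\gamma$ meets $M$ inside one of finitely many fixed charts. The proof of Theorem III.1 pairs $p$ only with tangent fields, so it can be carried out in such a chart. The one exception is the bound $\epsilon^r|q_f|\le CN$ in Step 1.

The vector $q_f$ is parallel to the chord $\xi_f-y_\epsilon$ of $M$, whose length is less than $\delta$. For small $\delta$, the projection of $q_f$ on $T_{\xi_f}M$ therefore has norm at least $|q_f|/2$. This restores the bound. It also shows that $|p(t_f)|$ is comparable to the norm of its restriction, which is what (15) needs.

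On $\ker E'(u)$, the form $E''(u)$ takes values in $T_{E(u)}M$ and does not depend on coordinates. Parts 3–5 therefore apply after composing $E$ with a chart of $M$ near $x_f$. In part 4, Lemma III.2 is applied in charts of $M$ on short time intervals. ∎

## V. Accelerating Convergence through Indirect Shooting

It is proposed in [1] to run a shooting method from the current multiplier during SCP and to stop once it succeeds. This requires the shooting method to have a positive radius of convergence, which our analysis provides.

**Corollary V.1.** *Under the hypotheses of Theorem III.2, item 3, Newton's method for $\operatorname{Exp}(p)=x_f$, started at $p_k(0)$, converges quadratically to $p^*(0)$ for all large $k$.*

*Proof.* We have $p_k(0)\to p^*(0)$, and $\operatorname{Exp}$ is smooth with invertible derivative at $p^*(0)$. ∎

For systems of step two, the accelerated method thus succeeds from every initial guess, for almost every target.

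## VI. Examples and Sharpness

*1) Systems covered.* The unicycle with a smooth drift has step two. A car with any number of trailers is driftless and bracket generating. Theorem III.2 applies to both whenever $(A_1)$ holds.

Theorem III.3 applies to the unicycle driven by its accelerations $(\dot v,\dot\omega)=u$. The adjoint equation shows that its abnormal extremals are at rest, with $p$ pointing sideways. There $\langle p(t_f),E''\rangle=c\int\delta v\,\delta\theta\,dt$, where $\theta$ is the heading and $c\ne0$. Take $\delta v=c\,\delta\theta$, with $\delta\theta$ smooth, compactly supported, and of mean zero. These variations form an infinite-dimensional subspace of $\ker E'$ on which the form is positive, so no abnormal extremal is stable.

*2) The curvature test is needed.* Consider a driftless unicycle with $L=0$, $\bar u=0$, and $\gamma$ a sideways segment. Then $u=0$ is a stationary point of every $F_\epsilon$ that is finite there. Convex subproblems alone never move from it.

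*3) The usual virtual controls are not enough.* Take the Martinet system (see [19]), which has step three, and add a virtual control $e\in L^2([0,1];\mathbb R^3)$:

$$
\dot x_1=u^1+e^1,\qquad\dot x_2=u^2+e^2,\qquad\dot x_3=x_2^2u^1+e^3 .
$$

Impose $x(0)=0$ and $x(1)=(1,0,-1)$, and minimize $\frac12\|u\|^2+\frac\varpi2\|e\|^2$. Put $c=\varpi/(1+\varpi)$. The straight line corresponds to $\tilde u=(c,0)$ and $\tilde e=(1-c,0,-1)$.

On the feasible set we may add $-c\,(x_1(1)-1)+\varpi\,(x_3(1)+1)$ to the cost. Up to a constant, the cost then equals

$$
\tfrac12\|u-\tilde u\|^2+\tfrac\varpi2\|e-\tilde e\|^2+\varpi c\int_0^1x_2^2\,dt+\varpi\int_0^1x_2^2\,(u^1-c)\,dt .
$$

The last term is of third order. So for **every** weight $\varpi>0$, the straight line is a strict local minimizer with $\|\tilde e\|\ge1$, although the system is controllable. Theorem III.2 with $r=3$ solves this problem from the same straight line.

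*4) In $(A_3)$, length two cannot be replaced by three.* We adapt an example of Agrachev and Lee [20]. Take $L=0$, $t_f=1$, $x^0=0$, and

$$
\dot x_1=u^1,\qquad\dot x_2=u^2,\qquad\dot x_3=x_1^2+x_1^3u^2 .
$$

Assumptions $(A_1)$ and $(A_2)$ hold with $r=4$. Also $[f_0,f_1]=-\frac13[f_1,[f_1,f_2]]$ and $[f_0,f_2]=0$. Since $\sup x_1^2\le2\|x_1\|\|u^1\|$, we have

$$
x_3(1)\ge\|x_1\|^2\big(1-\|u\|^2\big).
$$

So no control with $\|u\|\le1$ reaches $x_3<0$.

Start from $\bar u=0$ and the segment to $x_f=(0,0,-\epsilon_0^4)$, so that $\lambda=1$. If (4) held here, then (13) would give, for small $\epsilon_0$, a feasible weak limit with $\|u\|<1$. This is impossible, so Theorem III.1 fails for this system.

## VII. Conclusion and Perspectives

For bracket-generating systems satisfying $(A_3)$, feasibility of the limit of SCP need not be assumed. It follows from second-order criticality, once virtual controls are introduced one layer of brackets at a time. For systems of step two no virtual control is needed, and for almost every target the limit is a strict local minimizer.

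Three questions remain open. The first is the treatment of control bounds with a fixed horizon, where reachability itself can fail. The second is the case of step three with arbitrary drift, in which the optimal cost is still continuous [20] but $(A_3)$ may fail. The third is the sharp complexity exponent, together with its behavior under time discretization.

## Appendix

*Proof of Lemma III.1.* Let $F_\epsilon(w)\le c$. Then $s\ge\epsilon/(2c)$. The real trajectory lies in a fixed compact set by $(A_1)$, and the virtual arcs lie in $K$. So $J$ and $\xi_f$ have bounded derivatives up to order three on a ball around $w$ whose radius does not depend on $w$ or $\epsilon$. The derivatives of $v^r$ are then $O(\epsilon^{-r})$.

Let $\Phi(\delta w)$ be the objective of LOCP$^\Delta_\epsilon(w)$. On a ball of radius $\epsilon^{r+1}/C$, the margins in both $F_\epsilon$ and $\Phi$ stay above $s/2$. Hence, with $\Lambda=C\epsilon^{-3r-3}\ge1$, the second and third derivatives of both functions are bounded by $\Lambda$ on the ball of radius $1/\Lambda$. The two functions have the same value and gradient at its center.

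Let $\Delta\le\epsilon/(3\Lambda)$. If $\|\nabla F_\epsilon\|>\epsilon$, compare the solution $\delta w$ of the subproblem with $-\Delta\nabla F_\epsilon/\|\nabla F_\epsilon\|$. This gives

$$
F_\epsilon(w+\delta w)\le\Phi(\delta w)+\Lambda\Delta^2\le F_\epsilon(w)-\epsilon\Delta+\tfrac32\Lambda\Delta^2 .
$$

For a curvature step, Taylor's formula gives

$$
F_\epsilon(w+\Delta d)\le F_\epsilon(w)-\tfrac12\epsilon\Delta^2+\tfrac16\Lambda\Delta^3 .
$$

In both cases the step is accepted. So the accepted radius is at least $\epsilon/(6\Lambda)$, and the decrease is at least $\epsilon^3/(144\Lambda^2)$. This proves the claims about Step 1.

For Step 3, put $\sigma=s/(8(1+\lambda))$, so that $(\epsilon_k/\epsilon_{k+1})^r=1+\sigma$. The arcs do not change, and

$$
|y_{\epsilon_k}-y_{\epsilon_{k+1}}|\le\lambda(\epsilon_k^r-\epsilon_{k+1}^r)=\lambda\sigma\epsilon_{k+1}^r .
$$

Hence each $\|v^j\|$, including $j=r$, increases by at most $\sigma(1+\lambda)=s/8$. Each margin therefore keeps at least half its value, and the merit function increases by at most $\epsilon_k\sum_j1/(2s_j)\le r\epsilon_k/s$.

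Finally, (2) follows from $\sigma/(2r)\le1-(1+\sigma)^{-1/r}\le1/2$, valid for $\sigma\le1/8$. ∎
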